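\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Parametrizing toric K\"ahler metrics]
{A short proof of Abreu's parametrization of K\"ahler metrics on toric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of M.~Abreu describes all compatible toric complex structures on a
compact symplectic toric orbifold by potentials on its moment polytope. We
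give a short, self-contained proof. A compatible complex structure is
represented, in any symplectic coordinates, by a complex symmetric matrix.
Along the real locus of a vertex chart, the matrices for Cartesian and for
action-angle coordinates differ by a diagonal rescaling. This one identity
gives the singular part of the potential, the condition on its Hessian
determinant, and the smoothness of the change of angle coordinates.

As an illustration, we check the conditions of the theorem for Bryant's
extremal metrics.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

K\"ahler metrics can be studied by fixing the complex structure and varying
the symplectic form, or the other way around. The second approach works
especially well in the toric setting, where an invariant complex structure is
encoded by a convex function on the moment polytope. Over the interior of the
polytope this is little more than linear algebra. The real question is which
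convex functions give structures that are smooth over the boundary. Abreu
answered it for manifolds in~\cite{Abr2} and for orbifolds in~\cite{Abr3}.
The purpose of this paper is to give a simpler proof of his answer.

By the work of Delzant~\cite{Delz} and Lerman--Tolman~\cite{LeTo}, compact
symplectic toric orbifolds correspond to labeled polytopes. Such a polytope is
a compact, simple, rational polytope
$$
P=\{x\in(\R^n)^\ast:\ \ell_r(x)=\langle x,\nu_r\rangle-\lambda_r\geq 0,\
r=1,\ldots,d\},
$$
with one inequality for each facet, where $\nu_r\in\Z^n$ is the primitive
inward normal of the $r$-th facet multiplied by a positive integer label. Let
$(M_P,\om_P)$ be the corresponding orbifold, with its action of
$\T^n=\R^n/2\pi\Z^n$ and moment map $\phi_P:M_P\to P$. Let $\breve P$ be the
interior of $P$. The dense open set $\breve M_P=\phi_P^{-1}(\breve P)$ has
standard action-angle coordinates $(x,\theta)\in\breve P\times\T^n$, in which
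$\om_P=\sum_j dx_j\wedge d\theta_j$ (see~\S\ref{ssec:model}).

An almost complex structure $J$ is {\bf compatible} if $\om_P(\cdot,J\cdot)$
is a Riemannian metric, and {\bf toric} if it is $\T^n$-invariant. We say that
$J$ has {\bf potential} $g\in C^\infty(\breve P)$ in given action-angle
coordinates if its matrix in those coordinates is
\begin{equation}\label{eq:J}
\begin{bmatrix} 0 & -G^{-1}\\ G & 0\end{bmatrix},\qquad G=\Hess(g).
\end{equation}
The basic example is the complex structure $J_P$ that $M_P$ inherits as a
K\"ahler reduction of $\C^d$.

\begin{theorem}[Guillemin~\cite{Guil}, Abreu~\cite{Abr3}] \label{thm1}
In the standard action-angle coordinates, $J_P$ has potential
$$
g_P=\frac12\sum_{r=1}^d \ell_r\log\ell_r .
$$
\end{theorem}

The main theorem is the following.

\begin{theorem}[{Abreu~\cite[Theorem 2]{Abr3}}] \label{thm2}
Let $J$ be a compatible toric complex structure on $(M_P,\om_P)$. There is an
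equivariant symplectomorphism $\Psi$ of $M_P$, preserving $\phi_P$, such that
in the action-angle coordinates $(x,\theta)\circ\Psi$ the structure $J$ has a
potential $g$ with these properties:
\begin{itemize}
\item[(a)] $g=g_P+h$, where $h$ is smooth on all of $P$;
\item[(b)] $G=\Hess(g)$ is positive definite on $\breve P$;
\item[(c)] $\det G=\left(\delta\prod_{r=1}^d\ell_r\right)^{-1}$, where
$\delta$ is smooth and strictly positive on all of $P$.
\end{itemize}
Conversely, if $g$ satisfies {\rm (a)--(c)}, then the structure defined on
$\breve M_P$ by~\eqref{eq:J} extends to a compatible toric complex structure
on $M_P$.
\end{theorem}

The statement in~\cite{Abr3} speaks only of suitable coordinates on
$\breve M_P$. We have made explicit that they come from a symplectomorphism of
the whole orbifold, a point whose importance was stressed
in~\cite[Remark~3]{ACGT}.

Abreu's proof is global. It uses an equivariant biholomorphism between $J$ and
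$J_P$, supplied by~\cite[Theorem~9.4]{LeTo}, and the $\p\bar\p$-lemma for
orbifolds, and then transports a K\"ahler potential back to the polytope.
Donaldson~\cite[\S2]{Dona} also describes the boundary behaviour from the
complex side, through the Legendre transform.

The closest earlier proof is the local one of Apostolov, Calderbank, Gauduchon
and T{\o}nnesen-Friedman~\cite[\S1]{ACGT}, also presented in~\cite{Apos}. It
first derives first order boundary conditions for $G^{-1}$ from the symplectic
slice theorem. A matrix computation then converts these into conditions on
$G$, and smooth extension follows by comparison with the metric of $J_P$. The
angle coordinates need a separate argument, which uses completeness and the
smoothness of distance-preserving maps. More recently, Fernandes and
Mol~\cite{FeMo} extended the theory to toric Lagrangian fibrations. They
control both the metric on the base and the distribution orthogonal to the
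orbits, through residues of $b$-metrics and elliptic connections.

Our proof is also local, and it shares with~\cite{ACGT,FeMo} the use of
isotropy and of smooth invariant functions in a linear model. The
simplification comes from what is computed. As in~\cite[\S2.1.2]{Dona}, we
record $J$ by a complex symmetric matrix $Z$ with real part $G$. In a vertex
chart $U\subset\C^n$, let $W$ be the analogous matrix for the Cartesian
coordinates. At a real point $t$ with nonzero entries,
$$
W_{jk}=t_j\,t_k\,Z_{jk}.
$$
Since $W$ is smooth, parity and a quarter turn determine the singular part of
$Z$. The real part of the result is (a), the imaginary part produces $\Psi$,
and $\det\re W>0$ is (c). For the converse we write down holomorphic
coordinates.

Thus neither the boundary conditions on $G^{-1}$ nor a separate argument for
the angle coordinates is needed. Theorem~\ref{thm1}, the slice theorem and
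global complex geometry are not used either. Beyond the construction of $M_P$,
we need only calculus, together with Whitney's extension theorem to identify
the two usual meanings of ``smooth on $P$''.

To illustrate Theorem~\ref{thm2}, we also verify its application
in~\cite{Abr3}.

\begin{theorem}[Bryant~\cite{Brya}, Abreu~\cite{Abr3}] \label{thm3}
Let $P$ be a labeled simplex and $L=\sum_{r=1}^{n+1}\ell_r$. Then
$g=g_P-\frac12L\log L$ is the potential of an extremal K\"ahler metric on
$M_P$.
\end{theorem}

Section~\ref{sec:symp} recalls the construction of $M_P$ and its charts.
Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{sec:metrics},
the main step being Proposition~\ref{prop:local}. Theorem~\ref{thm3} is proved
in Section~\ref{sec:extremal}.

\section{Symplectic toric orbifolds} \label{sec:symp}

This section contains standard material and fixes notation.

\subsection{The model} \label{ssec:model}

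Let $K$ be the kernel of the surjective homomorphism $\T^d\to\T^n$ given by
$a\mapsto\sum_r a_r\nu_r$, and let
$$
N=\{z\in\C^d:\ \text{for some $x\in P$, }\ |z_r|^2/2=\ell_r(x)\
\text{for all } r\}.
$$
This is a regular level set of the moment map of $K$, and by definition
$M_P=N/K$ (see~\cite[\S8]{LeTo}). The form $\om_P$ is induced by the standard
symplectic form of $\C^d$, the torus $\T^n=\T^d/K$ acts in the natural way,
and $\phi_P[z]=x$. On $\breve M_P$ put
$$
\theta[z]=\sum_{r=1}^d(\arg z_r)\,\nu_r\in\T^n .
$$
Then $(x,\theta)$ identifies $\breve M_P$ with $\breve P\times\T^n$, the torus
acts by translating $\theta$, and
$\om_P=\sum_r d\ell_r\wedge d\arg z_r=\sum_j dx_j\wedge d\theta_j$.

\subsection{Vertex charts} \label{ssec:charts}

We use the charts described in~\cite{Dona,DuPe,Lege}. Fix a vertex of $P$, and
number the facets so that those containing it are the first $n$. The functions
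$y_j=\ell_j(x)$, $j=1,\ldots,n$, are affine coordinates, in which
$$
Q=\{x\in P:\ \ell_r(x)>0\ \text{for all } r>n\}
$$
is a convex, relatively open subset of $[0,\infty)^n$. Every face has a
vertex, so these sets cover $P$. Define
$$
U=\{z\in\C^n:\ y=(|z_1|^2/2,\ldots,|z_n|^2/2)\in Q\}
$$
and map $U$ to $M_P$ by
$$
z\mapsto\left[z_1,\ldots,z_n,\sqrt{2\ell_{n+1}},\ldots,\sqrt{2\ell_d}\right].
$$
Since $\nu_1,\ldots,\nu_n$ is a basis of $\R^n$, the projection of $K$ to the
last $d-n$ circles of $\T^d$ is onto, with finite kernel $\Gamma\subset\T^n$.
Hence this map is an orbifold chart $U/\Gamma\cong\phi_P^{-1}(Q)$. It pulls
$\om_P$ back to the standard form $\om$ of $\C^n$, and the coordinate
rotations of $U$ cover the torus action on $M_P$.

On $\breve U=U\cap(\C^\ast)^n$ put $\vt_j=\arg z_j$, so that
$\om=\sum_j dy_j\wedge d\vt_j$. If $A$ is the matrix with rows
$\nu_1,\ldots,\nu_n$, then
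\begin{equation}\label{eq:A}
dy=A\,dx,\qquad d\theta=A^T d\vt .
\end{equation}
An invariant tensor on $\breve M_P$ extends smoothly to $M_P$ if and only if,
for each vertex, its lift to $\breve U$ extends smoothly to $U$. Indeed, by
density such extensions are invariant under rotations, in particular under
$\Gamma$, and they agree on overlaps.

\subsection{Smooth functions} \label{ssec:smooth}

A function on $P$ or $Q$ is {\bf smooth} if it is locally the restriction of a
smooth function on $\R^n$. These sets are convex, so by Whitney's extension
theorem~\cite{Whi1} it is equivalent to require that the function be smooth in
the interior and that it and all its derivatives be continuous up to the
boundary.

Let $V=U\cap\R^n$ be the real locus of a vertex chart, with coordinates
$t_1,\ldots,t_n$. On $V$ we have $y_j=t_j^2/2$. The next lemma goes back to
Hadamard and Whitney~\cite{Whi2}.

\begin{lem} \label{lem:even}
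Let $a$ be a smooth complex-valued function on $V$.
\begin{itemize}
\item[(i)] If $a$ vanishes where $t_j=0$, for instance if it is odd in $t_j$,
then $a/t_j$ extends smoothly to $V$.
\item[(ii)] If $a$ is even in each variable, then it is a smooth function of
$y\in Q$.
\end{itemize}
\end{lem}

\begin{proof}
Near $t_j=0$ we have $a/t_j=\int_0^1(\p_ja)(t_1,\ldots,st_j,\ldots,t_n)\,ds$,
which gives (i). A smooth function that is even in each variable is a
continuous function of $y\in Q$. By (i), the operator
$\p/\p y_j=t_j^{-1}\p/\p t_j$ preserves this class of functions. So all
$y$-derivatives of $a$ extend continuously to $Q$.
\end{proof}

\section{Toric K\"ahler metrics} \label{sec:metrics}

\subsection{The matrix of a complex structure} \label{ssec:siegel}

We begin with the classical description of compatible complex structures by
the Siegel half space. Its use on $\breve M_P$ follows~\cite[\S2.1.2]{Dona}.

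\begin{lem} \label{lem:siegel}
Let $(p,q)$ be coordinates in which $\om=\sum_j dp_j\wedge dq_j$. A compatible
almost complex structure $J$ has a unique basis of $(1,0)$-forms of the shape
$$
\zeta_j=\sum_k Z_{jk}\,dp_k+i\,dq_j,\qquad j=1,\ldots,n .
$$
The matrix $Z=G+iB$ is smooth and symmetric, and its real part $G$ is positive
definite. Every such $Z$ arises from a unique $J$. If $B=0$, then $J$ has the
block form in~\eqref{eq:J}.
\end{lem}

\begin{proof}
The span $\Lambda$ of the $\p/\p q_j$ is Lagrangian, so
$\Lambda\cap J\Lambda=0$. A $(1,0)$-form is therefore determined by its
restriction to $\Lambda$, and this restriction is arbitrary. This gives the
basis and its smoothness.

For any $Z$, the real and imaginary parts of $\zeta$ are $G\,dp$ and
$\xi=dq+B\,dp$. They form a coframe exactly when $G$ is invertible, and then
they define $J$ by $(G\,dp)\circ J=-\xi$ and $\xi\circ J=G\,dp$. In the
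coframe $(dp,\xi)$, the bilinear form $\om(\cdot,J\cdot)$ has matrix
$$
\begin{bmatrix} G & (B-B^T)G^{-1}\\ 0 & G^{-1}\end{bmatrix}.
$$
It is symmetric and positive definite exactly when $B$ is symmetric and $G$ is
symmetric and positive definite.
\end{proof}

We call $Z$ the {\bf Siegel matrix} of $J$ in the coordinates $(p,q)$. In the
coordinates $(x,\theta)$, the structure $J$ is toric exactly when $Z$ depends
only on $x$.

\begin{lem} \label{lem:hess}
The Siegel matrix of a compatible toric complex structure on $\breve M_P$ is
the Hessian of a function $F\in C^\infty(\breve P,\C)$.
\end{lem}

\begin{proof}
The form $d\zeta_j=\sum_k dZ_{jk}\wedge dx_k$ is a combination of the
$dx_l\wedge dx_k$. The $(0,1)$-parts of the $dx_k$ are the components of
$\frac12G^{-1}\bar\zeta$, so they are linearly independent. By integrability
$d\zeta_j$ has no $(0,2)$-part, and hence $d\zeta_j=0$. As $\breve P$ is
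convex and $Z$ is symmetric, two applications of the Poincar\'e lemma give
$F$.
\end{proof}

\subsection{The canonical metric} \label{ssec:canonical}

The following argument is a variant of the one in~\cite{CDG}.

\begin{proof}[Proof of Theorem~\ref{thm1}]
The orthogonal complement of the $K$-orbit in $T_zN$ is a complex subspace of
$\C^d$, and $J_P$ is defined by identifying it with $T_{[z]}M_P$. The
components of $\sum_r\nu_r\,dz_r/z_r$ are $(1,0)$-forms on $(\C^\ast)^d$. On
$N$ this vector of forms equals
$$
\sum_{r=1}^d\nu_r\left(\frac{d\ell_r}{2\ell_r}+i\,d\arg z_r\right)
=\Hess(g_P)\,dx+i\,d\theta .
$$
So the right-hand side has type $(1,0)$ for $J_P$, and Lemma~\ref{lem:siegel}
applies.
\end{proof}

\subsection{Extension in a vertex chart} \label{ssec:local}

\begin{prop} \label{prop:local}
Let $J$ be a compatible almost complex structure on $\breve U$ that is
invariant under coordinate rotations. Let $Z(y)=G+iB$ be its Siegel matrix in
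the coordinates $(y,\vt)$, and put
$$
R=Z-\diag\left(\frac1{2y_1},\ldots,\frac1{2y_n}\right),\qquad
D=(2y_1)\cdots(2y_n)\det G .
$$
Then $J$ extends to a smooth compatible almost complex structure on $U$ if and
only if $R$ and $D$ extend smoothly to $Q$ and $D>0$ on $Q$.

If moreover $R=\Hess(E)$ for a smooth function $E$ on $Q$, then the functions
$w_j=z_j\exp(\p E/\p y_j)$ are holomorphic coordinates near every point of
$U$.
\end{prop}

\begin{proof}
Write $\zeta=Z\,dy+i\,d\vt$.

\emph{Necessity.} Suppose that $J$ extends. Let $W$ be its Siegel matrix in
the Cartesian coordinates $(u,v)$, where $z=u+iv$, and restrict $W$ to the
real locus $V$. It is smooth on $V$, and $\re W$ is positive definite.

At a point $t\in V$ with nonzero entries, $dy_k=t_k\,du_k$ and
$d\vt_j=dv_j/t_j$. So $t_j\zeta_j=\sum_k t_jt_kZ_{jk}\,du_k+i\,dv_j$, and the
uniqueness in Lemma~\ref{lem:siegel} gives $W_{jk}=t_jt_kZ_{jk}(y)$. Since
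$t_j^2=2y_j$, it follows that
\begin{equation}\label{eq:key}
W_{jk}-\delta_{jk}=t_j\,t_k\,R_{jk}(y),\qquad \det\re W=D(y).
\end{equation}

We claim that $W_{jk}=\delta_{jk}$ at each point of $V$ where $t_j=0$. For
$k\neq j$ this holds because $W_{jk}$ is odd in $t_j$, by~\eqref{eq:key} and
continuity. At such a point, therefore, $\alpha=W_{jj}\,du_j+i\,dv_j$ has type
$(1,0)$. The quarter turn $z_j\mapsto iz_j$ fixes the point and preserves $J$,
so the pull-back $i\,du_j-W_{jj}\,dv_j$ of $\alpha$ also has type $(1,0)$. A
$(1,0)$-form is determined by its $dv$-components, so this pull-back equals
$iW_{jj}\alpha$. Comparing coefficients of $du_j$ gives $W_{jj}^2=1$. Since
$\re W_{jj}>0$, the claim follows.

By the claim and Lemma~\ref{lem:even}(i), the function
$(W_{jk}-\delta_{jk})/t_j=t_kR_{jk}(y)$ extends smoothly to $V$. It is odd in
$t_k$, so $R_{jk}(y)$ also extends smoothly to $V$. By~\eqref{eq:key}, $D(y)$
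extends to a smooth positive function on $V$. Both extensions are even in each
variable, so $R$ and $D$ are smooth on $Q$ by Lemma~\ref{lem:even}(ii).

\emph{Sufficiency.} Since $dz_j/z_j=dy_j/2y_j+i\,d\vt_j$, the forms
$$
\eta_j=z_j\zeta_j=dz_j+z_j\sum_k R_{jk}(y)\,dy_k
$$
extend smoothly to $U$. On $\breve U$ we have $\re\zeta=G\,dy$ and
$\im\zeta=d\vt+B\,dy$. Hence
$$
\bigwedge_{j=1}^n\frac i2\,\eta_j\wedge\bar\eta_j
=\bigwedge_{j=1}^n 2y_j\,\re\zeta_j\wedge\im\zeta_j
=D\,\frac{\om^n}{n!},
$$
and by continuity the two outer terms agree on all of $U$. As $D>0$, the
$\eta_j$ and their conjugates form a coframe on $U$. Declaring the $\eta_j$ to
have type $(1,0)$ extends $J$ smoothly. The form $\om(\cdot,J\cdot)$ is
symmetric and positive semidefinite by continuity. It is nondegenerate because
$\om$ and $J$ are, so the extension is compatible.

Finally, if $R=\Hess(E)$, then $dw_j=\exp(\p E/\p y_j)\,\eta_j$. Thus the
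$dw_j$ are a basis of $(1,0)$-forms at every point of $U$.
\end{proof}

\subsection{General toric K\"ahler metrics} \label{ssec:general}

Let $J$ be a compatible toric almost complex structure on $\breve M_P$, with
Siegel matrix $Z=G+iB$ in the coordinates $(x,\theta)$. By~\eqref{eq:A}, its
Siegel matrix in the coordinates $(y,\vt)$ of a vertex chart is
$(A^T)^{-1}ZA^{-1}$. This is also the transformation rule for Hessians, and it
multiplies $\det G$ by a positive constant. On $Q$ the functions $\ell_r$ with
$r>n$ are positive, so $g_P-\frac12\sum_jy_j\log y_j$ is smooth there. Also,
$\frac12\sum_jy_j\log y_j$ has Hessian $\diag(1/2y_j)$.
Proposition~\ref{prop:local}, applied at every vertex, therefore says that $J$
extends to a compatible toric almost complex structure on $M_P$ if and only if
\begin{equation}\label{eq:criterion}
\begin{gathered}
Z-\Hess(g_P)\ \text{ is smooth on $P$, and}\\
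\ell_1\cdots\ell_d\,\det G\ \text{ is smooth and strictly positive on $P$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $J$ be a compatible toric complex structure on $M_P$. By
Lemma~\ref{lem:hess} we can write $Z=\Hess(g_P+h+if)$, with $h$ and $f$ real
functions on $\breve P$. By~\eqref{eq:criterion}, their second derivatives are
smooth on $P$. Integrating along segments from an interior point shows that
$h$ and $f$ are smooth on $P$. Thus $g=g_P+h$ satisfies (a). Since
$\Hess(g)=G$, it satisfies (b) by Lemma~\ref{lem:siegel} and (c)
by~\eqref{eq:criterion}.

Let $\Psi$ act on each fibre $\phi_P^{-1}(x)$ by the element of $\T^n$
represented by $\frac{\p f}{\p x}(x)$. In a vertex chart it is the map
$z_j\mapsto z_j\exp(i\,\p f/\p y_j)$. So $\Psi$ is an equivariant
diffeomorphism of $M_P$ preserving $\phi_P$, whose inverse is given by $-f$.
On $\breve M_P$ it replaces $\theta$ by $\theta'=\theta+\p f/\p x$, so it
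preserves $\om_P$ because $\Hess(f)$ is symmetric. Finally,
$$
Z\,dx+i\,d\theta=\Hess(g)\,dx+i\,d\theta',
$$
so by Lemma~\ref{lem:siegel} the structure $J$ has potential $g$ in the
coordinates $(x,\theta')=(x,\theta)\circ\Psi$.

Conversely, let $g$ satisfy (a)--(c). By (b), formula~\eqref{eq:J} defines a
compatible toric almost complex structure on $\breve M_P$, with $Z=\Hess(g)$.
Conditions (a) and (c) give~\eqref{eq:criterion}, so it extends to $M_P$. The
extension is a complex structure by the last part of
Proposition~\ref{prop:local}, applied in each vertex chart with
$E=g-\frac12\sum_jy_j\log y_j$.
\end{proof}

\begin{rem}
The proof parametrizes the complex structures themselves, and not only their
equivalence classes. Compatible toric complex structures on $M_P$ correspond
bijectively to pairs $(h,f)$ of smooth real functions on $P$, each taken
modulo affine functions, such that $g_P+h$ satisfies (b) and (c).
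\end{rem}

\section{Extremal metrics} \label{sec:extremal}

We use the following result of~\cite{Abr1}. Up to a constant fixed by
normalization, the scalar curvature of the metric with potential $g$ is
$$
S=-\sum_{j,k}\frac{\p^2g^{jk}}{\p x_j\p x_k},\qquad (g^{jk})=G^{-1},
$$
and the metric is extremal if and only if $S$ is an affine function of $x$.
The projective change of variables below reflects the known relation between
Bryant's metrics and the CR sphere; see~\cite{ApCa,DaGa}.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Since $L>0$ on $P$, condition (a) holds. Since $P$ is a simplex, there are
constants $b_r>0$ with $\sum_rb_r\ell_r=1$. The functions $s_r=\ell_r/L$
define a diffeomorphism of $P$ onto the standard simplex, with inverse given
by $\ell_r=s_r/\sum_kb_ks_k$. With $a_r=d\log s_r$, we have
$$
G=\frac12\left(\sum_r\frac{d\ell_r^2}{\ell_r}-\frac{dL^2}{L}\right)
=\frac12\sum_r\ell_r\,a_r^2=\frac L2\sum_r\frac{ds_r^2}{s_r},
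$$
which gives (b). In the coordinates $s_1,\ldots,s_n$, the form
$\sum_rds_r^2/s_r$ has determinant $1/(s_1\cdots s_{n+1})$. Hence
$$
\ell_1\cdots\ell_{n+1}\det G=2^{-n}L^{2n+1}
\left(\det\frac{\p(s_1,\ldots,s_n)}{\p(x_1,\ldots,x_n)}\right)^2,
$$
which gives (c). By Theorem~\ref{thm2}, $g$ defines a K\"ahler metric on
$M_P$.

Write $x_j=\sum_rc_{jr}\ell_r$ with constants $c_{jr}$, and put
$e_{jr}=c_{jr}-b_rx_j$. Then
$$
\sum_r\ell_re_{jr}=0,\qquad
dx_j=\sum_re_{jr}\,d\ell_r=\sum_r\ell_re_{jr}\,a_r .
$$
The forms $a_r$ identify each tangent space of $\breve P$ with the hyperplane
$\sum_r\ell_ra_r=0$ in $\R^{n+1}$. Under this identification, the two
equations say that the $G$-gradient of $x_j$ is the vector $(2e_{jr})_r$.
Therefore $g^{jk}=2\sum_r\ell_re_{jr}e_{kr}$. This is a polynomial of degree
at most three, so $S$ is affine.
\end{proof}

\end{document}
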